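\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bits}{bits}
\DeclareMathOperator{\code}{code}
\newcommand{\ca}{\mathcal}
\newcommand{\TD}{\textsc{Treedepth}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Wone}{\textsf{W[1]}}

\title{Computing Treedepth on Graphs with Few Feedback Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

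\begin{document}
\maketitle

\begin{abstract}
The treedepth of a graph is the number of rounds needed to erase it when, in each round, one vertex is deleted from every connected component.
The \TD{} problem is \NP-complete, but it can be solved in linear time on trees and in polynomial time on graphs of bounded treewidth.
It was not known whether it is fixed-parameter tractable when parameterized by the distance to a forest, that is, by the feedback vertex number.

We answer this question in the negative, even for a much more restrictive parameter: \TD{} is \Wone-hard parameterized by the feedback edge number $p$, already on planar graphs of maximum degree three.
Under the Exponential Time Hypothesis, our reduction excludes running time $f(p)\cdot n^{o(\sqrt p)}$ on planar graphs, which is tight, and $f(p)\cdot n^{o(p/\log p)}$ in general, which is tight up to the logarithm.
On the positive side, we approximate treedepth with additive error one in time $2^{\ca O(p\log p)}\cdot n^{\ca O(1)}$.
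\end{abstract}

\noindent\textbf{Keywords:} treedepth, vertex ranking, \Wone-hardness, feedback edge number, feedback vertex number

\section{Introduction}\label{sec:intro}

A \emph{ranking} of a graph assigns integers, called ranks, to its vertices so that every connected subgraph has exactly one vertex of the largest rank.
The least number of ranks that suffices for a graph $G$ is its \emph{treedepth} $\td(G)$, also known as the vertex ranking number or the minimum height of an elimination tree.
Treedepth governs the parallel running time of sparse matrix factorization, and it is one of the basic notions in the theory of sparse graphs, see \cite{NO12}.
The \TD{} problem asks, for a graph $G$ and an integer $t$, whether $\td(G)\le t$.

\cite{Pothen88} showed that \TD{} is \NP-complete.
Hardness was later established for bipartite graphs by \cite{BDJ98}, for chordal graphs by \cite{DN06}, and, under Turing reductions, for planar subcubic graphs by \cite{Kuhn26}.
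\cite{BNS25} proved that even a $1.0003$-approximation is \NP-hard.
Trees, in contrast, are easy: \cite{IRV88} gave a polynomial-time algorithm for them, and \cite{Schaffer89} made it linear.

It is therefore natural to study graphs that are close to trees.
\cite{BDJ98} solved \TD{} in polynomial time on graphs of bounded treewidth, and \cite{RRSS14} improved the running time to $2^{\ca O(wt)}\cdot n$ for a given tree decomposition of width $w$.
As $t$ is logarithmic in $n$ already on paths, these are only \XP{} algorithms, and this does not change if treewidth is replaced by the \emph{feedback vertex number} or the \emph{feedback edge number}, i.e., the least number of vertices or edges whose deletion leaves a forest.
For the vertex cover number, \cite{KT16} found a polynomial kernel and a single-exponential algorithm.
The problem of computing \emph{treewidth} has both of these also for the feedback vertex number, see \cite{BJK13} and \cite{MZZ25}.
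For \TD{}, as far as we know, even fixed-parameter tractability has remained open for both feedback parameters.

\paragraph{Our contribution.}
We begin, in Section~\ref{sec:approx}, with an \FPT{} algorithm parameterized by the feedback edge number $p$ that finds a ranking with at most $\td(G)+1$ ranks (Theorem~\ref{thm:approx}).
For comparison, giving the highest ranks to a feedback vertex set has additive error up to $p$, and the polynomial-time algorithm of \cite{CNP21} has ratio $\ca O(w\log^{3/2}w)$ on graphs of treewidth $w$.
A guarantee analogous to ours is known for twin-width, see \cite{BGR24}.

Our main result, proved in Section~\ref{sec:hard}, is that this error cannot be avoided unless $\FPT=\Wone$.
Namely, \TD{} is \Wone-hard parameterized by the feedback edge number, even on planar subcubic graphs (Theorem~\ref{thm:hard}).
This also settles the question for the feedback vertex number, which is never larger.
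Assuming the Exponential Time Hypothesis (ETH), we determine the best exponent of $n$ for both parameters: it is $\Theta(\sqrt p)$ on planar graphs, and it is $\ca O(p)$ but not $o(p/\log p)$ in general.

\paragraph{Rankings of trees.}
Our reduction exploits the arithmetic behind the algorithms of \cite{IRV88} and \cite{Schaffer89}, so let us recall it.
In a ranked rooted tree, a vertex is \emph{visible} if it has the largest rank on its path to the root.
The set of visible ranks can be read as a binary number, and the smallest number obtainable in this way is the \emph{value} of the tree.
(For edge rankings, such a binary reading is used by \cite{GHY26}.)
The value is determined by the values of the subtrees below the root.
If these have no common bit, then they are added together and increased by one.
A common bit instead causes a carry that erases all lower bits.

\paragraph{Overview of the reduction.}
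Deleting one vertex from a path splits a fixed number into the values of the two remaining parts.
Thus a single path can store a logarithmic number of bits without creating any cycle.
The difficulty is to impose an \emph{arbitrary} condition on the stored number, again without creating cycles.
We do this with the carries described above: a comb with suitably spaced teeth rounds a number up to the next element of any prescribed set.

We use such combs as the edges of a small graph, whose nodes are replaced by walls of constant size.
Long paths hanging from the walls force every sufficiently good ranking to spend its highest ranks on exactly one vertex of each comb.
Walls with pendant subgraphs of large treedepth, called anchors, serve a similar purpose in the reduction of \cite{Kuhn26}, and cliques do so in that of \cite{BNS25}.
Those gadgets grow with the input, whereas we can afford only constantly many feedback edges per node.
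For this reason, our nodes are cut off one at a time, each by at most two deletions.
Afterwards, the parts of the combs that stay at one wall compete for the same ranks.
This competition copies bits around the cycles of the small graph, and so these cycles can act as the variables of a constraint satisfaction problem.

\section{Preliminaries}\label{sec:prelims}

We write $[i,j]$ for the set of integers between $i$ and $j$ inclusive, and $[j]$ for $[1,j]$.
For an integer $a\ge 0$, let $\bits(a)$ be the set of \emph{positions} such that $a=\sum_{\ell\in\bits(a)}2^\ell$.
Graphs are finite and simple, and \emph{subcubic} means of maximum degree at most three.
We identify induced subgraphs with their vertex sets, and connected sets are non-empty.
By $N(K)$ we denote the set of vertices outside $K$ that have a neighbor in $K$.
For background on parameterized complexity and ETH, we refer to \cite{Cygan15}.

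\paragraph{Rankings.}
A \emph{ranking} of $G$ is a function $r\colon V(G)\to\{0,1,2,\dots\}$ such that every connected set $U$ has a unique vertex of maximum rank, called the \emph{top} of $U$.
Since ranks start at zero, $\td(G)$ is the least $t$ such that $G$ has a ranking with all ranks below $t$.
The following facts are standard.

\begin{observation}\label{obs:basic}
Let $r$ be a ranking of $G$.
\begin{enumerate}[(a)]
\item\label{b:minor} Let $\Gamma$ be a graph, and let $B_u$, $u\in V(\Gamma)$, be disjoint connected sets in $G$ such that an edge joins $B_u$ and $B_v$ whenever $uv\in E(\Gamma)$. Then $u\mapsto\max r(B_u)$ is a ranking of $\Gamma$. In particular, taking minors does not increase treedepth.
\item\label{b:delete} The treedepth of $G$ is the maximum over its components, and $\td(G)\le|Y|+\td(G-Y)$ for every $Y\subseteq V(G)$.
\item\label{b:path} A path has treedepth at most $t$ if and only if it has fewer than $2^t$ vertices.
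\item\label{b:boundary} If $K$ is a component of the subgraph induced by the vertices of rank below $\rho$, then the vertices of $N(K)$ have pairwise distinct ranks, all at least $\rho$.
\end{enumerate}
\end{observation}

For~(\ref{b:boundary}), note that two vertices $x,x'\in N(K)$ of equal rank would leave the connected set $K\cup\{x,x'\}$ without a unique maximum.

\paragraph{Structural parameters.}
The approximation algorithm needs a standard decomposition of graphs with few cycles, which we use in the following form.

\begin{lemma}[{\citealp[Lemma~2.2]{Balaban25}}]\label{lem:core}
Given a connected graph $G$ of minimum degree at least two and feedback edge number $p$, one can find in polynomial time a set $S$ of at most $4p$ vertices such that $G-S$ has at most $4p$ components, each of which is a path whose vertices have degree two in $G$.
\end{lemma}

Our lower bounds should be compared with the next consequence of known results.

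\begin{proposition}\label{prop:xp}
On $n$-vertex graphs with feedback vertex number at most $p$, where $p\ge1$, \TD{} can be solved in time $f(p)\cdot n^{\ca O(p)}$ for a computable function $f$. On planar such graphs, it can be solved in time $f(p)\cdot n^{\ca O(\sqrt p)}$.
\end{proposition}
\begin{proof}
The treedepth is at most $p+1+\log_2 n$, and the treewidth $w$ is at most $p+1$.
A planar graph of treewidth $w$ has a grid minor of side $\Omega(w)$, see \citet[Chapter~7]{Cygan15}, and a grid of side $k$ has $\lfloor k/2\rfloor^2$ disjoint cycles. Hence $w\in\ca O(\sqrt p)$ in the planar case.
We compute an optimal tree decomposition by the algorithm of \cite{Bodlaender96} and run the $2^{\ca O(wt)}\cdot n$ algorithm of \cite{RRSS14}.
\end{proof}

\paragraph{Constraint satisfaction.}
An instance of \textsc{2-CSP} consists of a \emph{constraint graph}, whose vertices are called variables, an alphabet $\Sigma$, and a binary relation on $\Sigma$ for each edge.
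It is \emph{satisfiable} if the variables can be given values in $\Sigma$ so that the pair of values on each edge belongs to its relation.

\begin{theorem}\label{thm:csp}
Let $f$ be any computable function.
\begin{enumerate}[(a)]
\item\label{csp:grid} \textsc{2-CSP} with the $k\times k$ grid as the constraint graph is \Wone-hard parameterized by $k$. Under ETH, it cannot be solved in time $f(k)\cdot|\Sigma|^{o(k)}$.
\item\label{csp:cubic} Under ETH, \textsc{2-CSP} on $3$-regular constraint graphs with $k$ edges cannot be solved in time $f(k)\cdot|\Sigma|^{o(k/\log k)}$.
\end{enumerate}
\end{theorem}

Part~(\ref{csp:grid}) holds already for the special case \textsc{Grid Tiling}, see \citet[Chapter~14]{Cygan15}.
Part~(\ref{csp:cubic}) is due to \cite{Marx10}; see \cite{KMPS24} for this formulation.

\section{Additive Approximation}\label{sec:approx}

This section is devoted to our algorithmic result.

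\begin{theorem}\label{thm:approx}
Given an $n$-vertex graph $G$ with feedback edge number $p\ge1$, a ranking of $G$ with at most $\td(G)+1$ ranks can be computed in time $2^{\ca O(p\log p)}\cdot n^{\ca O(1)}$.
\end{theorem}

Section~\ref{sub:a-setup} introduces a skeleton of $G$ with $\ca O(p)$ vertices.
Section~\ref{sub:a-transfer} transfers rankings between $G$ and the skeleton, and Section~\ref{sub:a-finish} derives the algorithm.

\subsection{Initial setup}\label{sub:a-setup}

Components can be treated separately, and trees are ranked optimally by the algorithm of \cite{Schaffer89}.
So let $G$ be connected and not a tree.
We repeatedly delete vertices of degree one, apply Lemma~\ref{lem:core} to what remains, and obtain a set $S$.
Every component of $G-S$ is then a tree joined to $S$ by one or two edges.
Let $\ca Q$ be the set of those joined by two edges, so $|\ca Q|\le4p$.
The \emph{spine} of $Q\in\ca Q$ is the path in $Q$ that connects the ends of these two edges; it may be a single vertex.

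The \emph{skeleton} $\Gamma$ is obtained from $G[S]$ by adding each $Q\in\ca Q$ as a new vertex adjacent to the vertices of $N(Q)$.
It has at most $8p$ vertices.

A \emph{selection} picks a spine vertex $v_Q$ in every $Q\in\ca Q$.
Given a selection, we identify $Q\in V(\Gamma)$ with $v_Q$, so that $V(\Gamma)\subseteq V(G)$, and we call the components of $G-V(\Gamma)$ \emph{pieces}.
Each piece $D$ is a tree.
Since $v_Q$ lies on the spine, $N(D)$ either is a single vertex or consists of some $v_Q$ and one of its neighbors in $\Gamma$.

\begin{definition}\label{def:admissible}
A ranking $\sigma$ of $\Gamma$ is \emph{admissible} if there is a selection such that $\td(D)\le\sigma(x)$ for every piece $D$ and every $x\in N(D)$.
\end{definition}

Admissibility can be tested in polynomial time.
Indeed, the pieces inside $Q$ depend only on $v_Q$, so we may try all spine vertices of each $Q$ independently.

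\subsection{Transferring rankings}\label{sub:a-transfer}

Going from the skeleton to the whole graph costs nothing.

\begin{lemma}\label{lem:up}
An admissible ranking $\sigma$ of $\Gamma$ with ranks below $t$ can be extended in polynomial time to a ranking of $G$ with ranks below $t$.
\end{lemma}
\begin{proof}
Find a selection witnessing admissibility and rank each piece optimally.
All ranks in a piece are then smaller than the rank of each of its neighbors.
Let $U$ be a connected set in $G$ that is not contained in a piece.
Every piece that meets $U$ has a neighbor in $U$, so the maximum rank in $U$ occurs only in $U\cap V(\Gamma)$.
Two vertices of $\Gamma$ that are adjacent in $G$, or that are neighbors of one piece, are adjacent in $\Gamma$.
Therefore $U\cap V(\Gamma)$ is connected in $\Gamma$, and the maximum is unique.
\end{proof}

The opposite direction costs one rank, regardless of the size of $\Gamma$.

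\begin{lemma}\label{lem:down}
The skeleton has an admissible ranking with ranks below $\td(G)+1$.
\end{lemma}
\begin{proof}
Let $r$ be a ranking of $G$ with ranks below $\td(G)$.
For $Q\in\ca Q$, select the spine vertex $v_Q$ closest to the top of $Q$.
Let $B_{v_Q}$ consist of $v_Q$ and the pieces whose only neighbor is $v_Q$; this set contains the top of $Q$.
For $u\in S$, let $B_u$ consist of $u$ and all pieces adjacent to $u$.
These sets are disjoint and connected.
If $u\in N(Q)$, then $v_Q$ is adjacent in $G$ to $u$ or to a piece contained in $B_u$.
By Observation~\ref{obs:basic}(\ref{b:minor}), $\sigma(x):=1+\max r(B_x)$ is thus a ranking of $\Gamma$.

Let $D$ be a piece and $x\in N(D)$.
If $x\in S$, then $D\subseteq B_x$.
If $x=v_Q$, then $D\subseteq Q$ and $B_x$ contains the top of $Q$.
Either way, $\td(D)\le1+\max r(D)\le\sigma(x)$.
\end{proof}

\subsection{Finishing the proof}\label{sub:a-finish}

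\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Suppose that an admissible ranking has all ranks below $t$.
Replacing its $j$-th largest rank by $t-j$, for every $j$, preserves the order of the ranks and decreases none of them.
The result is an admissible ranking with ranks in $[\max(0,t-8p),t-1]$.
So for $t=1,2,\dots$, we test all of the at most $(8p)^{8p}$ functions from $V(\Gamma)$ to this interval.
By Lemma~\ref{lem:down}, we find an admissible ranking for some $t\le\td(G)+1$, and Lemma~\ref{lem:up} extends it to $G$.
\end{proof}

\section{Hardness of Exact Computation}\label{sec:hard}

We now turn to the main theorem, whose proof was outlined at the end of Section~\ref{sec:intro}.

\begin{theorem}\label{thm:hard}
\TD{} is \Wone-hard parameterized by the feedback edge number $p$, even on planar subcubic graphs.
Moreover, unless ETH fails, there is no computable function $f$ such that \TD{} can be solved
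\begin{enumerate}[(a)]
\item in time $f(p)\cdot n^{o(\sqrt p)}$ on $n$-vertex planar subcubic graphs, or
\item in time $f(p)\cdot n^{o(p/\log p)}$ on $n$-vertex subcubic graphs.
\end{enumerate}
All three statements also hold when $p$ is the feedback vertex number.
\end{theorem}

In Section~\ref{sub:setup}, we restate \textsc{2-CSP} so that its variables are cycles of a small graph.
Section~\ref{sub:values} develops the arithmetic of rooted trees, and Section~\ref{sub:links} uses it to build the combs.
The graph is assembled in Section~\ref{sub:construction}.
Section~\ref{sub:complete} turns a solution into a ranking, while Sections~\ref{sub:force} and~\ref{sub:sound} do the reverse.
The theorem follows in Section~\ref{sub:finish}.
We make no attempt to optimize constants.

\subsection{Initial setup}\label{sub:setup}

\begin{definition}\label{def:network}
A \emph{network} is a graph $\ca N$ of maximum degree at most four with vertex set $[s]$ that contains the \emph{backbone edges} $\{i,i+1\}$ for all $i\in[s-1]$, and in which each $i$ has at most one neighbor greater than $i+1$.
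Its vertices are called \emph{nodes}, and its other edges are called \emph{chords}.
An edge $ij$ with $i<j$ is a \emph{forward edge} of $i$ and a \emph{backward edge} of $j$.
\end{definition}

\begin{definition}\label{def:cycle-instance}
A \emph{cycle instance} consists of:
\begin{itemize}
\item a network $\ca N$ and an integer $b\ge1$;
\item a family $\ca C$ of cycles in $\ca N$, each with a \emph{color} in $[0,3]$, such that cycles of the same color have no common node;
\item for each edge $e$, a set $A_e$ of functions $\ca C_e\to\{0,1\}^b$, where $\ca C_e$ is the set of cycles of $\ca C$ that contain $e$.
\end{itemize}
A \emph{solution} is a function $\sigma\colon\ca C\to\{0,1\}^b$ whose restriction to $\ca C_e$ belongs to $A_e$ for every edge $e$.
\end{definition}

Both problems of Theorem~\ref{thm:csp} can be expressed in this way.

\begin{lemma}\label{lem:to-cycles}
Consider a \textsc{2-CSP} instance with $|\Sigma|\ge2$ whose constraint graph is (a) the $k\times k$ grid with $k\ge2$, or (b) a $3$-regular graph with $k$ edges.
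In polynomial time, we can construct a cycle instance with $b=\lceil\log_2|\Sigma|\rceil$ that has a solution if and only if the given instance is satisfiable.
In case~(a), the network is planar and $s=(k+1)^2$. In case~(b), $s=5k$.
\end{lemma}
\begin{proof}
View $\Sigma$ as a subset of $\{0,1\}^b$.
We create one cycle for each variable so that, for every constraint, some edge $e$ lies on exactly the two cycles of its variables.
We let $A_e$ be the relation of this constraint, and on all other edges we allow all functions.
Every variable occurs in a constraint, so solutions are precisely the satisfying assignments.

In case~(a), let $\ca N$ be the $(k+1)\times(k+1)$ grid, numbered row by row, alternately from the left and from the right.
The only neighbor of $i$ that can exceed $i+1$ is the one in the next row, so $\ca N$ is a network.
The cycles are the $k^2$ unit squares, colored by the parities of their two coordinates.

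In case~(b), number the constraints from $0$ to $k-1$ and start with the backbone on $[5k]$.
If constraint $q$ has variables $u$ and $v$, give the path $(5q+1,5q+2,5q+3)$ to $u$ and the path $(5q+2,5q+3,5q+4)$ to $v$.
Each variable receives three disjoint paths.
Order them cyclically and close them into a cycle by joining the last node of each to the first node of the next.
The nodes $5q+5$ are unused, so no new edge is a backbone edge.
Each node is incident with at most one new edge, and hence we get a network.
The edge $\{5q+2,5q+3\}$ represents constraint $q$.
Two cycles meet only if their variables are adjacent, so a greedy $4$-coloring of the constraint graph provides the colors.
\end{proof}

\subsection{Values of rooted trees}\label{sub:values}

Let $r$ be a ranking of a rooted tree $T$.
A vertex is \emph{visible} if it is the top of its path to the root.
Visible vertices have distinct ranks, since the union of two such paths is connected.
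The \emph{weight} of $r$ is the sum of $2^{r(v)}$ over all visible vertices $v$, and the \emph{value} $\val(T)$ is the minimum weight of a ranking of $T$.
The empty tree has value $0$.
The top of any connected set containing the root is visible. In particular,
\begin{equation}\label{eq:td-val}
\td(T)\le t\quad\text{if and only if}\quad\val(T)<2^t.
\end{equation}

\begin{definition}\label{def:mu}
A position $\ell\ge0$ is \emph{free} for a list $(a_1,\dots,a_m)$ of non-negative integers if it belongs to none of the sets $\bits(a_j)$ and every position above $\ell$ belongs to at most one of them.
For a free position $\ell$, let $\mu_\ell(a_1,\dots,a_m)$ be the integer whose set of bits consists of $\ell$ and all positions above $\ell$ in $\bigcup_j\bits(a_j)$.
Let $\mu(a_1,\dots,a_m)$ be the minimum of these integers.
\end{definition}

If $\ell<\ell'$ are both free, then $\mu_\ell$ and $\mu_{\ell'}$ agree above $\ell'$, and only $\mu_{\ell'}$ has the bit $\ell'$.
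Thus the minimum is attained at the least free position.
Note also that $\mu$ exceeds every entry of the list, and that entries equal to zero do not affect it.

The next lemma is the principle behind the algorithms of \cite{IRV88} and \cite{Schaffer89}.
We prove it here because we need this particular form.

\begin{lemma}\label{lem:merge}
The function $\mu$ is non-decreasing in each argument.
If $T_1,\dots,T_m$ are the subtrees rooted at the children of the root of $T$, then $\val(T)=\mu(\val(T_1),\dots,\val(T_m))$.
\end{lemma}
\begin{proof}
Let $a$ and $a'$ be lists with $a_j\le a'_j$ for all $j$, and let $\ell$ be free for $a'$.
If $a_j$ and $a'_j$ agree on all positions $\ge\ell$ for every $j$, then $\ell$ is free for $a$ and $\mu_\ell(a)=\mu_\ell(a')$.
Otherwise, let $q\ge\ell$ be the highest position at which some $a_j$ differs from $a'_j$.
Whenever $a_j$ and $a'_j$ differ at $q$, we have $q\in\bits(a'_j)\setminus\bits(a_j)$.
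As $\ell$ is free for $a'$, it follows that $q>\ell$, that exactly one entry of $a'$ has the bit $q$, and that no entry of $a$ has it.
So $q$ is free for $a$, and $\mu_q(a)$ arises from $\mu_\ell(a')$ by erasing the bits below $q$.
In both cases $\mu(a)\le\mu_\ell(a')$, which proves monotonicity.

Now combine rankings of $T_1,\dots,T_m$ of weights $a_1,\dots,a_m$ with a rank $\ell$ for the root.
If $\ell$ is not free, then some path ending at the root or passing through it has two vertices of maximum rank.
If $\ell$ is free, we obtain a ranking: a connected set containing the root meets each $T_j$ in a set that is empty or has its top visible in $T_j$, so its maximum rank, which is at least $\ell$, occurs only once.
This ranking has weight $\mu_\ell(a_1,\dots,a_m)$.
By monotonicity, the best choice is $a_j=\val(T_j)$ for all $j$.
\end{proof}

Two special cases can be read off Definition~\ref{def:mu}.

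\begin{observation}\label{obs:mu}
\leavevmode
\begin{enumerate}[(a)]
\item\label{mu:add} If the sets $\bits(a_j)$ are pairwise disjoint, then $\mu(a_1,\dots,a_m)=1+\sum_j a_j$. In particular, a vertex with at most one child adds $1$ to the value, and a path on $x$ vertices rooted at an end has value $x$.
\item\label{mu:carry} If $H=2^q$ and $q\in\bits(z)$, then $\mu(z,H)$ is the least multiple of $2H$ greater than $z$.
\end{enumerate}
\end{observation}

\subsection{Combs that round numbers}\label{sub:links}

Fix an integer $g\ge1$ and let $H=2^{g+1}$.
For $a\in[0,H-1]$, an \emph{$a$-block} consists of a path $v_0v_1\dots v_{H-1}$ and a \emph{tooth}, which is another path on $H$ vertices with one end adjacent to $v_a$.
To \emph{apply} the block to a rooted tree $T$ means to join $v_{H-1}$ to the root of $T$ and to make $v_0$ the new root.
Modulo $2H$, this operation collapses an interval of values to a point and leaves all other values unchanged.

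\begin{lemma}\label{lem:block}
Let $\val(T)=2Hc+x$, where $c$ is an integer and $0\le x<2H$.
Applying an $a$-block to $T$ yields a tree of value $2H(c+1)+a$ if $x\in[a,a+H]$, and of value $2H(c+1)+x$ otherwise.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:mu}(\ref{mu:add}), the two subtrees below $v_a$ have values $H$ and $z=2Hc+x+H-1-a$.
Since $0\le x+H-1-a<3H$, we have $g+1\in\bits(z)$ exactly when $H\le x+H-1-a<2H$, that is, when $x\in[a+1,a+H]$.
In this case, the subtree rooted at $v_a$ has value $2H(c+1)$ by Observation~\ref{obs:mu}(\ref{mu:carry}), and the vertices $v_{a-1},\dots,v_0$ add $a$.
Otherwise, the whole tree has value $z+H+1+a=2H(c+1)+x$.
For $x=a$, the two formulas agree.
\end{proof}

By collapsing a sequence of overlapping intervals, we can round to an arbitrary set.

\begin{definition}\label{def:link}
Let $0\le M<2^g$, $F\subseteq[0,M]$, and $m>2^g$.
Let $a_1\le\dots\le a_m$ list the elements of $F$ followed by $m-|F|\ge1$ copies of $2^g$.
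The \emph{$(F,M,m)$-link} is built as follows, see Figure~\ref{fig:link}.
Start with a path on $H+M+1$ vertices, the \emph{tail}, rooted at one end, and apply an $a_1$-block, an $a_2$-block, \dots, and an $a_m$-block, in this order.
The final root is the \emph{left end} of the link, the end of the tail that was not its root is the \emph{right end}, and the path between them is the \emph{spine}.
The \emph{offset} of the link is $\omega=2Hm$.

For a spine vertex $y$, the \emph{left stub} is the component containing the left end after $y$ is deleted from the link, rooted at this end; it is empty if $y$ is the left end.
The \emph{right stub} is defined symmetrically.
Their values are denoted $L(y)$ and $R(y)$.
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt}]
\draw[fill=gray!20] (0,-.6) rectangle (1.2,.6);
\node at (.6,0) {$W_i$};
\draw[fill=gray!20] (11.3,-.6) rectangle (12.5,.6);
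\node at (11.9,0) {$W_j$};
\draw (1.2,.2)--(1.8,0)--(1.2,-.2);
\draw (11.3,.2)--(10.7,0)--(11.3,-.2);
\draw[thick] (1.8,0)--(10.7,0);
\foreach \x in {2.4,3.5,4.7,5.8}{\draw (\x,0)--(\x,1); \node[v] at (\x,0) {};}
\node[v] at (1.8,0) {};
\node[v] at (10.7,0) {};
\node[circle,draw,fill=white,inner sep=2pt,label=above:$y$] at (9.7,0) {};
\draw[|-|] (1.8,-.4)--node[below]{blocks for $a_m,\dots,a_1$}(6.9,-.4);
\draw[|-|] (7,-.4)--node[below]{tail}(10.7,-.4);
\end{tikzpicture}
\caption{A link. The horizontal line is the spine and the vertical lines are the teeth. In Section~\ref{sub:construction}, the link is placed between two walls $W_i$ and $W_j$ with $i<j$.}
\label{fig:link}
\end{figure}

\begin{lemma}\label{lem:link}
The $(F,M,m)$-link has the following properties.
\begin{enumerate}[(a)]
\item\label{link:yes} For every $a\in F$, some tail vertex $y$ satisfies $L(y)=\omega+a$ and $R(y)=M-a$.
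\item\label{link:no} If a spine vertex $y$ satisfies $R(y)<2^g$, then there is $a\in F\cup\{2^g\}$ such that $L(y)=\omega+a$ and $R(y)\ge M-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ be a tail vertex whose left stub contains $x$ tail vertices, so that $R(y)=H+M-x$.
Suppose that $x\ge2^g$.
As $x\le H+M<H+a_m<2H$, there is a least index $j$ with $x\le H+a_j$.
The left stub arises by applying the $m$ blocks to a path of value $x$, and we follow its value modulo $2H$ using Lemma~\ref{lem:block}.
The blocks before the $j$-th one keep the residue $x$, by the choice of $j$.
The $j$-th block changes it to $a_j$, because $a_j\le2^g\le x\le H+a_j$.
A later block keeps the residue $a_j$, because its parameter is at least $a_j$.
Hence
\[
L(y)=\omega+a_j\qquad\text{and}\qquad R(y)=H+M-x\ge M-a_j.
\]

For~(\ref{link:yes}), take $x=H+a$, which gives $a_j=a$.
For~(\ref{link:no}), note that $y$ lies in the tail, since otherwise $R(y)\ge H+M+1$ by Observation~\ref{obs:mu}(\ref{mu:add}).
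Now $R(y)<2^g$ implies $x>H-2^g=2^g$, and we take $a=a_j$.
\end{proof}

\subsection{Constructing the graph}\label{sub:construction}

Fix a cycle instance as in Definition~\ref{def:cycle-instance}, and fix a direction of traversal for every cycle in $\ca C$.

\paragraph{Walls.}
The \emph{wall} $W$ has vertices $u_{x,y}$ and $v_{x,y}$ for $x,y\in[14]$, and all edges of the forms $u_{x,y}v_{x,y}$, $v_{x,y}u_{x,y+1}$, and $v_{x,y}u_{x+1,y}$.
Let $w=|V(W)|=392$.
A \emph{row} consists of the vertices with a fixed $x$, and a \emph{column} of those with a fixed $y$.
Rows and columns are paths, and every row meets every column.
The \emph{terminal} of column $y$ is $u_{1,y}$.
The wall arises from the square grid by splitting every vertex in two.
It is planar and subcubic, and its terminals have degree at most two and lie on the outer face in their natural order.

\paragraph{Numbers.}
Let $g=w+4b$ and $h=2g+5$.
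The \emph{field} of a cycle of color $c$ is the set of positions $[w+cb,\,w+(c+1)b-1]$.
Cycles with a common node have disjoint fields.
For an edge $e$, let $M_e$ be the integer such that $\bits(M_e)$ is the union of the fields of the cycles in $\ca C_e$.
For a node $i$, define $M_i$ in the same way using the cycles through $i$.

Let $e=ij$ be an edge with $i<j$, and let $\tau\colon\ca C_e\to\{0,1\}^b$.
We define an integer $\code_e(\tau)$ by its binary digits.
In the field of $C\in\ca C_e$, we write the string $\tau(C)$ if $C$ traverses $e$ towards $i$, and the bitwise complement of $\tau(C)$ otherwise.
All other digits are zero.
The map $\code_e$ is injective, and $M_e-\code_e(\tau)$ is given by the same rule with $j$ in place of $i$.
Let $F_e=\{\code_e(\tau)\mid\tau\in A_e\}$.

Let $Q_e$ be the $(F_e,M_e,2^{g+1})$-link if $e$ is a backbone edge, and the $(F_e,M_e,2^{g+2})$-link if $e$ is a chord.
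Its offset $\omega_e$ is $2^{2g+3}$ or $2^{2g+4}$, respectively.
Thus the forward edges of one node have different offsets, and each offset is a single bit with position in $[g+1,h-1]$.

Let $d_i\le2$ be the number of forward edges of node $i$, and let
\[
\rho_i=h+\sum_{j>i}d_j,\qquad t_i=\rho_i+5+d_i .
\]
For $i<s$, we have $\rho_i-2\le\rho_{i+1}\le\rho_i$ and $t_{i+1}=\rho_i+5=t_i-d_i$.
Finally, define $\pi_i$ by
\[
\bits(\pi_i)=[w,\rho_i-1]\setminus\Big(\bits(M_i)\cup\bigcup_{e\text{ forward edge of }i}\bits(\omega_e)\Big).
\]
This set contains $g$ and all of $[h,\rho_i-1]$. In particular, $\pi_i\ge2^{\rho_i}-2^h$.

\paragraph{The graph.}
For each node $i$, take a copy $W_i$ of the wall.
Reserve two consecutive columns of $W_i$ for each edge incident with $i$, and six further columns.
To five of the latter, attach an \emph{anchor}, which is a path on $2^{\rho_i}$ vertices.
To the sixth, attach the \emph{padding}, which is a path on $\pi_i$ vertices.
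Each of these paths is attached by an edge between the terminal of the column and one end of the path, regarded as its root.
An anchor or the padding together with its column is called \emph{extended}.
The wall $W_i$ with its six paths is the \emph{gadget} of $i$.

For each edge $e=ij$ with $i<j$, add the link $Q_e$.
Join its left end to the terminals of both columns reserved for $e$ in $W_i$, and its right end to the terminals of both columns reserved for $e$ in $W_j$.
If $\ca N$ is planar, we fix a plane drawing and order the pairs of columns in each wall according to the rotation at its node.
Let $G$ be the resulting graph, and let $t=t_1$.

\begin{observation}\label{obs:size}
The graph $G$ is subcubic, it is planar if $\ca N$ is planar, and it can be constructed in time $2^{\ca O(s+b)}$.
Its feedback vertex number and its feedback edge number are both in $\Theta(s)$.
\end{observation}
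\begin{proof}
Each terminal gains at most one edge.
The left end of a link carries no tooth because $a_m>0$, so both ends have degree three in $G$.
A plane drawing of $G$ is obtained by drawing $W_i$ in a small disc around $i$ and each spine along its edge; the remaining vertices form pendant paths.
The size bound holds because $\rho_1\le h+2s\in\ca O(s+b)$.
The walls contain $s$ disjoint cycles, and deleting the $\ca O(s)$ edges that have an end in a wall leaves a forest.
\end{proof}

\paragraph{Cuts.}
A \emph{cut} is a choice of one spine vertex $y_e$ in each link $Q_e$.
Given a cut, we write $L_e$ and $R_e$ for the values of the two stubs determined by $y_e$.
The \emph{stubs at} a node $i$ are the left stubs of its forward edges and the right stubs of its backward edges.
Let $\Lambda_i$ be the list consisting of $\pi_i$ and the values of the stubs at $i$.

Let $G_i$ be the subgraph induced by the gadgets of the nodes in $[i,s]$, the links of the edges with both ends in $[i,s]$, and the right stubs of the edges with exactly one end in $[i,s]$.
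The backbone makes $G_i$ connected.
Note that $G_1=G$, and that $G_i$ depends only on the vertices $y_e$ for the forward edges of the nodes before $i$.

\subsection{A solution yields a ranking}\label{sub:complete}

For a cut that encodes a solution, the trees attached to one wall need disjoint sets of visible ranks.

\begin{lemma}\label{lem:complete}
If the cycle instance has a solution, then $\td(G)\le t$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a solution, and let $a_e\in F_e$ be the code of its restriction to $\ca C_e$.
By Lemma~\ref{lem:link}(\ref{link:yes}), there is a cut consisting of tail vertices such that $L_e=\omega_e+a_e$ and $R_e=M_e-a_e$ for all $e$.

Consider a node $i$ and a cycle $C\in\ca C$ through it.
In the field of $C$, the value of the stub on which $C$ enters $i$ has the digits $\sigma(C)$, and the value of the stub on which it leaves $i$ has the complementary digits.
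All other entries of $\Lambda_i$ are zero in this field.
The remaining bits of the stub values are the offsets, which are distinct and absent from $\pi_i$.
Hence the entries of $\Lambda_i$ have pairwise disjoint sets of bits, all contained in $[w,\rho_i-1]$.

Give the vertices of $W_i$ the ranks $0,\dots,w-1$, and give minimum-weight rankings to the padding and to the stubs at $i$.
All these ranks are below $\rho_i$.
A connected set in the union of these parts either lies in one of the trees, or it meets $W_i$ and contains the root of every tree that it meets.
In the latter case, its maximum rank occurs only on wall vertices and on vertices visible in their trees, and all these have distinct ranks.
So the union has treedepth at most $\rho_i$.
An anchor without its root also has treedepth at most $\rho_i$.
By Observation~\ref{obs:basic}(\ref{b:delete}), the graph $J_i$ formed by the gadget of $i$ and the stubs at $i$ has treedepth at most $\rho_i+5$.

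We have $G_s=J_s$, so $\td(G_s)\le t_s$.
For $i<s$, deleting from $G_i$ the vertices $y_e$ of the $d_i$ forward edges of $i$ leaves the two components $J_i$ and $G_{i+1}$.
By downward induction, $\td(G_i)\le d_i+\max(\rho_i+5,t_{i+1})=t_i$.
\end{proof}

\subsection{A ranking yields a cut}\label{sub:force}

We now show that every ranking with $t$ ranks separates the gadgets in the intended way.
The first step is the usual bramble argument for grids.

\begin{lemma}\label{lem:row}
In every ranking of $W$ with ranks below $t'$, some row has all ranks at most $t'-14$.
\end{lemma}
\begin{proof}
Call the union of a row and a column a \emph{cross}.
The tops of the crosses meet every cross.
There are at least $14$ distinct tops, since a smaller set misses some row and some column.
Any two crosses have a connected union, so distinct tops have distinct ranks.
The lowest top has rank at most $t'-14$, and we take the row of its cross.
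\end{proof}

The idea of the next proof is that the low-ranked part of a wall can have only $5+d_i$ neighbors.
Five of them are consumed by the anchors, and the others turn out to lie on the forward links.

\begin{lemma}\label{lem:force}
If $\td(G)\le t$, then there is a cut such that $\mu(\Lambda_i)<2^{\rho_i}$ for every node $i$.
\end{lemma}
\begin{proof}
Let $r$ be a ranking of $G$ with ranks below $t$.
We process the nodes in increasing order and maintain the following invariant: when we reach $i$, the vertices $y_e$ have been chosen for the forward edges of all earlier nodes, and all ranks in $G_i$ are below $t_i$.
This holds for $i=1$.

Fix $i$, write $\rho=\rho_i$ and $d=d_i$, and work inside $G_i$.
By Lemma~\ref{lem:row}, each wall $W_j$ with $j\ge i$ has a row $B_j$ with all ranks at most $t_i-14\le\rho-7$.
Let $K$ be the component containing $B_i$ of the subgraph induced by the vertices of rank below $\rho$, and let $X=N(K)$.
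Each $B_j$ is either contained in $K$ or disjoint from it.
By Observation~\ref{obs:basic}(\ref{b:boundary}), the vertices of $X$ have distinct ranks in $[\rho,t_i-1]$, so $|X|\le5+d$.
We will repeatedly use the following fact:
\begin{equation}\label{eq:star}
\text{a connected set that meets $K$ and avoids $X$ is contained in $K$.}
\end{equation}
The five extended anchors of $i$ are disjoint and meet $B_i$.
By Observation~\ref{obs:basic}(\ref{b:path}), none of them is contained in $K$, so each of them meets $X$.
Let $X'$ be the set of vertices of $X$ outside these five sets. Then $|X'|\le d\le2$.

\medskip\noindent\textbf{Step 1: if $i<s$, then $B_{i+1}$ is disjoint from $K$.}
Suppose that $B_{i+1}\subseteq K$.
Let $K'$ be the component containing $B_{i+1}$ of the subgraph induced by the vertices of rank below $\rho_{i+1}$.
Since $\rho-2\le\rho_{i+1}\le\rho$, it exists and $K'\subseteq K$.
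As above, each of the five extended anchors of $i+1$ contains a vertex of $N(K')$.
These five vertices have distinct ranks, all at least $\rho-2$.
So three of them have rank at least $\rho$ and belong to $X'$, a contradiction.

\medskip\noindent\textbf{Step 2: the extended padding of $i$ is contained in $K$.}
By~\eqref{eq:star}, it suffices to show that it avoids $X'$.
For this, we exhibit $d$ disjoint connected sets that meet both $B_i$ and $B_{i+1}$ and that avoid the extended anchors and the extended padding of $i$.
By Step~1 and~\eqref{eq:star}, each such set meets $X'$, and so together they contain all of $X'$.

There is nothing to do if $d=0$.
If $d\ge1$, the first set consists of the spine of the edge $\{i,i+1\}$ and one column reserved for this edge in each of $W_i$ and $W_{i+1}$.
If $d=2$, let $ij$ be the forward chord of $i$.
The second set follows the chord and returns along the backbone.
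It consists of a column of $W_i$ reserved for the chord, the spine of the chord, the walls $W_{i+2},\dots,W_j$, the spines of the edges $\{i+1,i+2\},\dots,\{j-1,j\}$, and a column of $W_{i+1}$ reserved for $\{i+1,i+2\}$.

\medskip\noindent\textbf{Step 3: $B_j$ is disjoint from $K$ for every $j>i$.}
Suppose that $B_j\subseteq K$.
As $|X'|\le2$, some extended anchor of $j$ avoids $X$, and so it lies in $K$.
This anchor and the padding of $i$ are pendant paths of $G$ inside the connected set $K$.
A path in $K$ between their leaves contains both of them, so it has at least $2^{\rho_j}+\pi_i\ge2^h+(2^\rho-2^h)=2^\rho$ vertices.
This contradicts Observation~\ref{obs:basic}(\ref{b:path}).

\medskip\noindent\textbf{Step 4: $X'$ consists of one spine vertex for each forward edge of $i$.}
For a forward edge $e=ij$, let $Y_e$ be the union of its spine and the four columns reserved for $e$.
Suppose that the spine avoids $X$.
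By~\eqref{eq:star}, it is then contained in $K$ or disjoint from $K$.
In the first case, both columns of $e$ in $W_j$ are adjacent to $K$ and meet $B_j$, so both meet $X$ by Step~3.
In the second case, both columns of $e$ in $W_i$ meet $K$ and are adjacent to the left end of the spine, which is outside $K\cup X$; so again both meet $X$.

Thus $Y_e$ contains a spine vertex from $X'$, or at least two vertices from $X'$.
The $d$ sets $Y_e$ are disjoint and $|X'|\le d$.
Hence each $Y_e$ contains exactly one vertex of $X'$, this vertex lies on the spine, and $X'$ has no other vertices.
We choose this vertex as $y_e$.
It also follows that $|X|=5+d$, so every rank in $[\rho,t_i-1]$ occurs in $X$.

\medskip\noindent\textbf{Step 5: $\mu(\Lambda_i)<2^\rho$.}
Let $Z$ be the union of $B_i$ and all columns of $W_i$ that do not carry an anchor.
The set $Z$ is connected, and it is adjacent to the roots of the padding and of all non-empty stubs at $i$.
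By Step~4, these trees and $Z$ avoid $X$, so they lie in $K$.
Contracting $Z$ to a root therefore gives a tree of treedepth at most $\rho$.
Its value is $\mu(\Lambda_i)$ by Lemma~\ref{lem:merge}, and the claim follows from~\eqref{eq:td-val}.

\medskip\noindent\textbf{Step 6: if $i<s$, then all ranks in $G_{i+1}$ are below $t_{i+1}$.}
The graph $G_{i+1}$ is connected, avoids $X$, and is adjacent to $y_e$ for every forward edge $e$ of $i$.
Let $z$ be its top, and suppose that $r(z)\ge r(y_e)$ for such an edge $e$.
Then $r(z)\in[\rho,t_i-1]$, so some $x\in X$ has $r(x)=r(z)$.
In the connected set $K\cup\{x,y_e\}\cup V(G_{i+1})$, both $x$ and $z$ have maximum rank, a contradiction.
Hence $r(z)$ is smaller than $d$ distinct ranks that are below $t_i$, and so $r(z)<t_i-d=t_{i+1}$.
This restores the invariant.
\end{proof}

\subsection{A cut yields a solution}\label{sub:sound}

It remains to decode the cut.
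We first show that every link produces an allowed code, and then that the codes agree along each cycle.

\begin{lemma}\label{lem:sound}
If a cut satisfies $\mu(\Lambda_i)<2^{\rho_i}$ for every node $i$, then the cycle instance has a solution.
\end{lemma}
\begin{proof}
We prove the following by downward induction on $i$:
\begin{enumerate}[(i)]
\item every backward edge $e$ of $i$ satisfies $R_e<2^g$;
\item for every forward edge $e$ of $i$, there is $a_e\in F_e$ with $L_e=\omega_e+a_e$ and $R_e\ge M_e-a_e$.
\end{enumerate}
A forward edge $e$ of $i$ is a backward edge of a later node, so $R_e<2^g$ by induction.
Lemma~\ref{lem:link}(\ref{link:no}) provides $a_e$ as in~(ii), except that possibly $a_e=2^g$.
In any case, $L_e$ has the bit of $\omega_e$.
Thus every position in $[g,\rho_i-1]$ is a bit of $\pi_i$ or of $L_e$ for a forward edge $e$.
Since $\mu(\Lambda_i)<2^{\rho_i}$, all entries of $\Lambda_i$ are below $2^{\rho_i}$ and some position below $\rho_i$ is free.
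This position must be below $g$, so no two entries share a bit at a position $\ge g$.
This leaves no such bit for the values of the right stubs, which proves~(i).
As $g\in\bits(\pi_i)$, it also excludes $a_e=2^g$, which proves~(ii).

Let $\Lambda'_i$ arise from $\Lambda_i$ by replacing each entry $R_e$ with $M_e-a_e$.
By the monotonicity in Lemma~\ref{lem:merge}, $\mu(\Lambda'_i)<2^{\rho_i}$, so the least free position $\ell_i$ for $\Lambda'_i$ is below $\rho_i$.
For an edge $e=ij$ with $i<j$, the sets $\bits(a_e)$ and $\bits(M_e-a_e)$ partition $\bits(M_e)$.
We say that $e$ \emph{sends} the positions of the first set to $i$ and those of the second set to $j$.
A position sent to a node is a bit of the corresponding entry of its list.
Consequently, $i$ receives each position $\ge\ell_i$ at most once, and it does not receive $\ell_i$.

Let $\ell=\ell_i$ be the largest of $\ell_1,\dots,\ell_s$, and suppose that $\ell\ge w$.
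Being free, $\ell$ is not a bit of $\pi_i$ or of the offset of a forward edge of $i$.
By the definition of $\pi_i$, it lies in the field of a cycle $C\in\ca C$ through $i$.
Each edge of $C$ sends $\ell$ to a node of $C$.
No node receives it twice, by the maximality of $\ell$, and $i$ does not receive it at all.
This is impossible, because $C$ has equally many edges and nodes.
Hence $\ell<w$, and so no node receives any position twice.

Now consider any $C\in\ca C$ and any position $q$ in its field.
Orient each edge of $C$ towards the end to which it sends $q$.
No node has two incoming edges, so we obtain a directed cycle.
Define the digit of $\sigma(C)$ corresponding to $q$ to be $1$ if this direction agrees with the fixed direction of $C$, and $0$ otherwise.
Then, for every edge $e$, the code of the restriction of $\sigma$ to $\ca C_e$ is exactly $a_e$.
Since $a_e\in F_e$ and $\code_e$ is injective, this restriction belongs to $A_e$.
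So $\sigma$ is a solution.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:hard}}\label{sub:finish}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance of either problem in Theorem~\ref{thm:csp}; we may assume that $k\ge2$ and $|\Sigma|\ge2$.
Transform it by Lemma~\ref{lem:to-cycles} and construct $(G,t)$ as in Section~\ref{sub:construction}.
By Lemmas~\ref{lem:complete}, \ref{lem:force}, and~\ref{lem:sound}, the instance is satisfiable if and only if $\td(G)\le t$.
By Observation~\ref{obs:size}, $G$ is subcubic, its size and the time to construct it are at most $2^{\ca O(s)}\cdot|\Sigma|^{\ca O(1)}$, and $p\in\Theta(s)$ for either meaning of $p$.

If the constraint graph is the $k\times k$ grid, then $G$ is planar and $p\in\Theta(k^2)$.
This is a parameterized reduction, which proves \Wone-hardness.
An algorithm with running time $f(p)\cdot n^{o(\sqrt p)}$ would solve the original instance in time $f'(k)\cdot|\Sigma|^{o(k)}$ for a computable $f'$, so~(a) follows from Theorem~\ref{thm:csp}(\ref{csp:grid}).
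If the constraint graph is $3$-regular with $k$ edges, then $p\in\Theta(k)$, and~(b) follows in the same way from Theorem~\ref{thm:csp}(\ref{csp:cubic}).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Unless $\FPT=\Wone$, the linear-time algorithm for the treedepth of trees has no fixed-parameter extension to graphs with few feedback edges, although a single extra rank restores tractability.
We do not know whether a constant additive error is achievable in \FPT{} time for the feedback \emph{vertex} number.
The skeleton of Section~\ref{sec:approx} is small because only few paths connect the vertices of $S$, and a small feedback vertex set gives no such bound.

Our reduction also needs an unbounded number of teeth, since their positions are what encodes the constraints.
This suggests studying \TD{} parameterized by the max leaf number, where the input is a subdivision of a graph of bounded size and the links of Section~\ref{sub:links} are not available.

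Lastly, a logarithmic factor separates Theorem~\ref{thm:hard}(b) from Proposition~\ref{prop:xp}.
Our reduction changes the parameter only linearly, so removing this factor from Theorem~\ref{thm:csp}(\ref{csp:cubic}), a well-known open problem, would close the gap for \TD{} as well.

\begin{thebibliography}{99}

\bibitem[Balab\'an(2025)]{Balaban25}
J.~Balab\'an.
Finding $b$-colorings using feedback edges.
arXiv:2512.14390, 2025.

\bibitem[Balab\'an et~al.(2024)]{BGR24}
J.~Balab\'an, R.~Ganian, and M.~Rocton.
Computing twin-width parameterized by the feedback edge number.
In \emph{STACS 2024}. arXiv:2310.08243.

\bibitem[Bodlaender(1996)]{Bodlaender96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem[Bodlaender et~al.(1998)]{BDJ98}
H.~L. Bodlaender, J.~S. Deogun, K.~Jansen, T.~Kloks, D.~Kratsch, H.~M\"uller, and Zs.~Tuza.
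Rankings of graphs.
\emph{SIAM J. Discrete Math.}, 11(1):168--181, 1998.

\bibitem[Bodlaender et~al.(2013)]{BJK13}
H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch.
Preprocessing for treewidth: A combinatorial analysis through kernelization.
\emph{SIAM J. Discrete Math.}, 27(4):2108--2142, 2013.

\bibitem[Bonnet et~al.(2025)]{BNS25}
\'E.~Bonnet, D.~Neuen, and M.~Soko{\l}owski.
Treedepth inapproximability and exponential ETH lower bound.
In \emph{IPEC 2025}. arXiv:2507.13818.

\bibitem[Cygan et~al.(2015)]{Cygan15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem[Czerwi\'nski et~al.(2021)]{CNP21}
W.~Czerwi\'nski, W.~Nadara, and M.~Pilipczuk.
Improved bounds for the excluded-minor approximation of treedepth.
\emph{SIAM J. Discrete Math.}, 35(2):934--947, 2021.

\bibitem[Dereniowski and Nadolski(2006)]{DN06}
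D.~Dereniowski and A.~Nadolski.
Vertex rankings of chordal graphs and weighted trees.
\emph{Inf. Process. Lett.}, 98(3):96--100, 2006.

\bibitem[Giliberti et~al.(2026)]{GHY26}
J.~Giliberti, M.~Hajiaghayi, and C.~Yun.
Parallel edge ranking of trees.
arXiv:2610.12438, 2026.

\bibitem[Iyer et~al.(1988)]{IRV88}
A.~V. Iyer, H.~D. Ratliff, and G.~Vijayan.
Optimal node ranking of trees.
\emph{Inf. Process. Lett.}, 28(5):225--229, 1988.

\bibitem[Karthik C.~S. et~al.(2024)]{KMPS24}
Karthik C.~S., D.~Marx, M.~Pilipczuk, and U.~Souza.
Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof.
In \emph{SOSA 2024}. arXiv:2311.05913.

\bibitem[Kobayashi and Tamaki(2016)]{KT16}
Y.~Kobayashi and H.~Tamaki.
Treedepth parameterized by vertex cover number.
In \emph{IPEC 2016}, LIPIcs 63, pages 18:1--18:11.

\bibitem[K\"uhn(2026)]{Kuhn26}
K.~K\"uhn.
Treedepth is NP-hard on planar graphs of maximum degree 3.
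arXiv:2610.42033, 2026.

\bibitem[Marx(2010)]{Marx10}
D.~Marx.
Can you beat treewidth?
\emph{Theory Comput.}, 6:85--112, 2010.

\bibitem[Molter et~al.(2025)]{MZZ25}
H.~Molter, M.~Zehavi, and A.~Zivan.
Treewidth parameterized by feedback vertex number.
arXiv:2504.18302, 2025.

\bibitem[Ne\v{s}et\v{r}il and Ossona de Mendez(2012)]{NO12}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\emph{Sparsity: Graphs, Structures, and Algorithms}.
Springer, 2012.

\bibitem[Pothen(1988)]{Pothen88}
A.~Pothen.
The complexity of optimal elimination trees.
Technical report, Pennsylvania State University, 1988.

\bibitem[Reidl et~al.(2014)]{RRSS14}
F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, and S.~Sikdar.
A faster parameterized algorithm for treedepth.
In \emph{ICALP 2014}. arXiv:1401.7540.

\bibitem[Sch\"affer(1989)]{Schaffer89}
A.~A. Sch\"affer.
Optimal node ranking of trees in linear time.
\emph{Inf. Process. Lett.}, 33(2):91--96, 1989.

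\end{thebibliography}
\end{document}
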